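\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\var}{\mathit{var}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\tree}{\mathit{tree}}
\newcommand{\prem}{\mathit{prem}}
\newcommand{\pad}{\mathit{pad}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Va}{\mathsf{Var}}
\newcommand{\resample}{\textup{\textsf{resampleCount}}}

\title{\Large A Short Proof that \#CFG and \#DNNF admit FPRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
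Meel and de Colnet proved that two counting problems have fully polynomial-time randomized approximation schemes:
\begin{enumerate}
\item counting the words of a prescribed length in a context-free language;
\item counting the models of a circuit in Decomposable Negation Normal Form.
\end{enumerate}
We give a short, self-contained proof of both results. The algorithm keeps one number and a fixed number of samples at each gate of a circuit, and resamples once per gate. Its output is unbiased, and two elementary inductions bound its variance. The proof needs no depth reduction and no accuracy guarantee for intermediate estimates, and it gives a much smaller running time.
\end{abstract}

\section{Introduction.}\label{sec:intro}

We revisit two counting problems.

\begin{problem}[\#CFG]
The input is a context-free grammar $G$ and a length $n$, written in unary. The output is $|L_n(G)|$, where $L_n(G)$ consists of the length-$n$ words in the language of $G$.
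\end{problem}

\begin{problem}[\#DNNF]
The input is a circuit $\varphi$ in Decomposable Negation Normal Form (DNNF)~\cite{Darwiche01} over a list $X$ of Boolean variables. The output is the number $\#\varphi$ of assignments to $X$ that satisfy $\varphi$.
\end{problem}

Both problems generalize model counting for DNF formulas, so exact counting is \#P-hard and one asks instead for a fully polynomial-time randomized approximation scheme (FPRAS). Quasi-polynomial schemes date from the 1990s~\cite{KSM95,GJKSM97}. Gore et al.~\cite{GJKSM97} asked for a polynomial one, and listed unbiased estimators of small variance among the approaches they had tried without success. Much later, FPRASes were found for word automata~\cite{ACJR21a}, tree automata~\cite{ACJR21b} and non-deterministic read-once branching programs~\cite{MdC25a}. Meel and de Colnet~\cite{MdC26} then settled the general case by proving the next two theorems. Throughout, $0<\varepsilon\le 1$ and $0<\delta\le 1/2$. An \emph{$(\varepsilon,\delta)$-estimate} of $N$ is a random number that lies in $[(1-\varepsilon)N,(1+\varepsilon)N]$ with probability at least $1-\delta$.

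\begin{theorem}\label{thm:cfg}
An $(\varepsilon,\delta)$-estimate of $|L_n(G)|$ can be computed in time polynomial in $|G|$, $n$, $\varepsilon^{-1}$ and $\log\delta^{-1}$.
\end{theorem}

\begin{theorem}\label{thm:dnnf}
An $(\varepsilon,\delta)$-estimate of $\#\varphi$ can be computed in time polynomial in $|\varphi|$, $\varepsilon^{-1}$ and $\log\delta^{-1}$.
\end{theorem}

Theirs is the only earlier proof that we know of. Our contribution is a much simpler one, in which a single unbiased estimator is analyzed through its second moment. The only outside results it uses are the inequalities of Markov, Chebyshev and Hoeffding, and the conversion of a grammar to Chomsky normal form.

\subsection{Notations and Definitions.}

As in~\cite{GJKSM97,MdC26}, we work with \emph{$(+,\times)$ programs}. Such a program $\calP$ is a directed acyclic graph with three kinds of nodes. An \emph{input} node is labeled by a variable, a $\times$ node has two children, and a $+$ node has a nonempty ordered list of distinct children. The nodes are listed with children before parents, and the last node $o$ is the output. We write $|\calP|$ for the number of nodes and $\|\calP\|$ for the number of nodes and edges, so $\|\calP\|=O(|\calP|^2)$.

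Each node $q$ computes a polynomial with non-negative coefficients. Its set of monomials is $\supp(q)$, and $N(q)=|\supp(q)|$. We write $\var(q)$ for the nonempty set of variables that label inputs at or below $q$. The program is \emph{multilinear} if every node computes a multilinear polynomial. Nothing cancels, so each variable of $\var(q)$ occurs in some monomial of $q$. Multilinearity therefore says exactly that the two children of each $\times$ node have disjoint variable sets.

All programs below are multilinear, and we identify a monomial with its set of variables. The support of a $+$ node is the union of the supports of its children. The support of $q_1\times q_2$ consists of the sets $\alpha_1\cup\alpha_2$ with $\alpha_i\in\supp(q_i)$, and each arises from exactly one pair.

\subsection{Results.}

Both problems reduce to computing $N(o)$. The reductions are standard~\cite{GJKSM97,MdC26}, and we prove them in Appendix~\ref{app:reductions}.

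\begin{lemma}\label{lem:reductions}
Given an instance of \#CFG or \#DNNF, one can in polynomial time either compute the answer or build a multilinear $(+,\times)$ program for which $N(o)$ is the answer.
\end{lemma}

Theorems~\ref{thm:cfg} and~\ref{thm:dnnf} thus follow from the next theorem.

\begin{theorem}\label{thm:main}
For every multilinear $(+,\times)$ program $\calP$, an $(\varepsilon,\delta)$-estimate of $N(o)$ can be computed with
\[
O\big(|\calP|^2\,\|\calP\|\,\varepsilon^{-2}\log\delta^{-1}\big)=O\big(|\calP|^4\varepsilon^{-2}\log\delta^{-1}\big)
\]
operations in the worst case, on integers of $O(|\calP|\log(2|\calP|/\varepsilon))$ bits.
\end{theorem}

The corresponding theorem of~\cite{MdC26} assumes that $\calP$ is homogeneous and has depth at most $3\lceil\log n\rceil$, where $n$ is the number of variables. Its running time is $O(n^{15}|\calP|^{14}\varepsilon^{-4}\log\delta^{-1})$. Theorem~\ref{thm:main} needs neither assumption, and stays within that time even when arithmetic is charged bit by bit.

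\subsection{Technical Overview.}

Each node $q$ receives a number $Z(q)$ and a list of exactly $m$ monomials from $\supp(q)$. We regard each entry of the list as carrying weight $Z(q)/m$. A $\times$ node pairs up the entries of its children and multiplies their weights. A $+$ node collects the entries of its children, but accepts a monomial only from the first child whose support contains it. In both cases $Z(q)$ is the total weight obtained, and the new list consists of $m$ draws made in proportion to weight. Every monomial then has expected weight $1$, so $\Ex[Z(o)]=N(o)$.

\subsubsection{Tackling Dependence.}

Resampling creates no positive correlation between different monomials of a node. Its only cost is an additive term in the second moment of a single monomial, which we call the \emph{collision cost}. Two observations control these costs.
\begin{enumerate}
\item Suppose that collisions at each earlier node $v$ cost at most $2N(v)/m$. A given collision at $v$ concerns at most a $1/N(v)$ fraction of the monomials of $q$, and these fractions multiply over nodes with disjoint variables. So each node of a derivation inflates the second moment at $q$ by a factor of at most $1+2/m$.
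\item The collision cost at $q$ is itself $1/m$ times a second moment at $q$. Once $m\ge4|\calP|$, the total inflation is at most $2$, so this cost is at most $2N(q)/m$.
\end{enumerate}
The bound thus reproduces itself from one node to the next.

The analysis in~\cite{MdC26} proceeds by showing that all intermediate estimates are accurate at once. This calls for depth reduction, a separate treatment of small supports, a median of means at every $+$ node, and a cutoff on sample sizes. It also rounds the estimates, so as to take a union bound over their possible histories after coupling the algorithm with an auxiliary process. We never condition on the accuracy of any estimate, and none of these steps is needed.

\subsubsection{Relation to Earlier Work.}

The first-child rule goes back to Karp, Luby and Madras~\cite{KLM89}. Reusing samples along canonical derivations is the approach of Meel and de Colnet~\cite{MdC25a,MdC25b,MdC26}. We take from~\cite{MdC26} the derivation trees, the exchange argument behind Lemma~\ref{lem:exchange}, and the idea of summing over antichains. An unbiasedness identity also appears there, where it serves to bound sample sizes.

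Resampling while tracking the total weight is the basic step of sequential Monte Carlo~\cite{GSS93}, which Lindsten et al.~\cite{LJN17} extended to products of populations along a tree. Expanding a second moment over the places where two lineages collide is the method of C\'erou, Del Moral and Guyader~\cite{CDG11}. Two recent counting algorithms are close in spirit. Feng, Fu and Guo~\cite{FFG26} estimate two-terminal reliability without bias from pools of equally weighted samples. Meel, Mathur and de Colnet~\cite{MMdC26} count words of symbolic automata, bounding joint moments by conditioning on the sampling history. What we add is the use of fixed-size resampling on $(+,\times)$ programs, and the two inductions (Lemmas~\ref{lem:pair} and~\ref{lem:collision}) that bound its variance.

\paragraph{Organization.} Section~\ref{sec:trees} contains the combinatorics, Section~\ref{sec:algorithm} the algorithm, and Section~\ref{sec:analysis} the proof of Theorem~\ref{thm:main}.

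\section{Derivation Trees.}\label{sec:trees}

An \emph{item at $q$} is a pair $u=(q,\alpha)$ with $\alpha\in\supp(q)$. We put $N(u)=N(q)$. The set $\prem(u)$ of \emph{premises} of $u$ is defined as follows.
\begin{itemize}
\item If $q$ is an input, then $\prem(u)=\emptyset$.
\item If $q=q_1\times q_2$, then $\prem(u)=\{(q_1,\alpha\cap\var(q_1)),\,(q_2,\alpha\cap\var(q_2))\}$.
\item If $q=q_1+\dots+q_k$, then $\prem(u)=\{(q_i,\alpha)\}$ for the least $i$ with $\alpha\in\supp(q_i)$.
\end{itemize}
The \emph{derivation tree} $\tree(u)$ has root $u$, and its immediate subtrees are the derivation trees of the premises of $u$. The variables at its leaves are exactly those of $\alpha$.

Call two items \emph{separated} if their nodes have disjoint variable sets. A set of items is separated if its members are pairwise separated. Such a set has at most one item at each node, and $\prem(u)$ is always separated.

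\begin{fact}\label{fact:tree}
Two vertices of a derivation tree are separated if and only if they do not lie on a common branch. The tree has at most one item at each node, hence at most $|\calP|$ items.
\end{fact}
\begin{proof}
Along a branch, the nodes are distinct and their variable sets are nonempty and nested. Two vertices that are not on a common branch descend from different children of a $\times$ node, so their variable sets are disjoint.
\end{proof}

We treat $\tree(u)$ as a set of items, and write $\tree(F)=\bigcup_{u\in F}\tree(u)$ for a set $F$ of items. The next lemma says that few derivations can contain a given separated set.

\begin{lemma}\label{lem:exchange}
For every node $q$ and every separated set $A$,
\[
\big|\{\beta\in\supp(q) : A\subseteq\tree(q,\beta)\}\big|\;\le\;\frac{N(q)}{\prod_{u\in A}N(u)}.
\]
\end{lemma}
\begin{proof}
Let $A=\{(v_1,\gamma_1),\dots,(v_k,\gamma_k)\}$, let $B$ be the set being counted, and let $\beta\in B$. By Fact~\ref{fact:tree}, the members of $A$ are the roots of disjoint subtrees of $\tree(q,\beta)$, and each leaf outside these subtrees is separated from all of them. Hence $\beta=\beta_0\cup\gamma_1\cup\dots\cup\gamma_k$, where $\beta_0$ is disjoint from every $\var(v_j)$.

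Choose any $\gamma_j'\in\supp(v_j)$ for $1\le j\le k$. Put $\gamma_j'$ in place of $\gamma_j$ at $v_j$, and recompute the monomials upward along the same tree. Each recomputed monomial lies in the support of its node, although its derivation need not be the canonical one. So $\beta'=\beta_0\cup\gamma_1'\cup\dots\cup\gamma_k'$ belongs to $\supp(q)$.

From $\beta'$ we recover each $\gamma_j'=\beta'\cap\var(v_j)$, then $\beta_0$, and then $\beta$. We have therefore defined an injection from $B\times\supp(v_1)\times\dots\times\supp(v_k)$ into $\supp(q)$.
\end{proof}

\section{Algorithm.}\label{sec:algorithm}

Algorithm~\ref{alg:main} computes, for every node $q$, a number $Z(q)$ and a list $S(q)$ of $m$ monomials of $\supp(q)$. Lists may contain repetitions, and their lengths count repetitions. Every draw is made with replacement and uses fresh randomness.

\begin{algorithm}[H]
\caption{$\resample(\calP,m)$}\label{alg:main}
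\begin{algorithmic}[1]
\FOR{each node $q$, in order}
  \IF{$q$ is an input labeled $x$}
    \STATE $Z(q)=1$, and $S(q)$ consists of $m$ copies of $\{x\}$
  \ELSIF{$q=q_1\times q_2$}
    \STATE $Z(q)=Z(q_1)Z(q_2)$
    \STATE $m$ times: draw uniform entries of $S(q_1)$ and of $S(q_2)$, and append their union to $S(q)$
  \ELSIF{$q=q_1+\dots+q_k$}
    \STATE for each $i$, let $S_i$ list the entries of $S(q_i)$ that lie in no $\supp(q_j)$ with $j<i$
    \STATE $Z(q)=z_1+\dots+z_k$, where $z_i=Z(q_i)\,|S_i|/m$
    \STATE $m$ times: draw $i$ with probability $z_i/Z(q)$, and append a uniform entry of $S_i$ to $S(q)$
  \ENDIF
\ENDFOR
\RETURN $Z(o)$
\end{algorithmic}
\end{algorithm}

At a $+$ node we have $z_1=Z(q_1)$. By induction every $Z(q)$ is positive, so the draws are well defined.

To test membership of a monomial $\alpha$, give the value $1$ to the variables in $\alpha$ and $-\infty$ to the others. Then evaluate $\calP$ with maximum in place of $+$ and addition in place of $\times$. The value at a node $v$ is the largest size of a monomial of $v$ contained in $\alpha$, and it equals $|\alpha|$ exactly when $\alpha\in\supp(v)$. One pass of $O(\|\calP\|)$ operations thus tests $\alpha$ against all nodes.

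\section{Analysis of \textsf{resampleCount}.}\label{sec:analysis}

The heart of the matter is the following statement about a single run.

\begin{lemma}\label{lem:core}
If $m\ge4|\calP|$, then $\Ex[Z(o)]=N(o)$ and $\Va[Z(o)]\le\frac{4|\calP|}{m}N(o)^2$.
\end{lemma}

We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=\lceil32|\calP|/\varepsilon^2\rceil$. By Lemma~\ref{lem:core} and Chebyshev's inequality, $|Z(o)-N(o)|>\varepsilon N(o)$ has probability at most $1/8$.

A run creates $m|\calP|$ entries, and we perform one membership pass for each. A $+$ node with $k\le|\calP|$ children then needs $O(mk^2)$ operations for its filtering and its draws. The total is $O(m|\calP|\,\|\calP\|)$ operations.

To bound the sizes of the numbers, let $d(q)\le|\calP|$ count the $+$ nodes at or below $q$. The children of a $\times$ node have no common descendant, so $d$ is additive at $\times$ nodes. At a $+$ node it exceeds its value at each child. By induction, $Z(q)$ is at most $|\calP|^{d(q)}$ and is an integer multiple of $m^{-d(q)}$, and the same holds for the $z_i$ at $q$. Integers of $O(|\calP|\log(m|\calP|))$ bits therefore suffice.

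The draws of a run require at most $2m|\calP|$ uniform integers from ranges of this bit length. We generate each from fair bits by rejection, with at most two attempts in expectation, and we return $0$ if the run needs more than $32m|\calP|$ attempts. By Markov's inequality this has probability at most $1/8$. A run now has the stated cost in the worst case, and errs by more than $\varepsilon N(o)$ with probability at most $1/4$.

Finally, output the median of $r=\lceil8\ln\delta^{-1}\rceil$ independent runs. By Hoeffding's inequality, the probability that at least half of them err is at most $e^{-r/8}\le\delta$.
\end{proof}

\subsection{Weights of Items.}

For an item $u=(q,\alpha)$, define its weights after and before resampling by
\[
w(u)=\frac{Z(q)}{m}\cdot(\text{number of occurrences of $\alpha$ in }S(q)),
\qquad
\hat w(u)=w(\prem(u)).
\]
Here $w(F)=\prod_{u\in F}w(u)$ for a set $F$ of items, and $w(\emptyset)=1$.

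Condition on all draws made at nodes before $q$, and write $\Ex_q$ for the conditional expectation. This fixes $Z(q)$, the weights $\hat w$ at $q$, and the weights $w$ at earlier nodes. The entries of $S(q)$ are then independent, and each equals $\alpha$ with probability $\hat w(q,\alpha)/Z(q)$. Indeed, this is trivial at an input. At a $\times$ node the probability is $\frac{w(q_1,\alpha_1)}{Z(q_1)}\cdot\frac{w(q_2,\alpha_2)}{Z(q_2)}$, where $\alpha_i=\alpha\cap\var(q_i)$. At a $+$ node, $\alpha$ can only come from the first child $q_i$ whose support contains it, and the probability is $w(q_i,\alpha)/Z(q)$. As the probabilities sum to one,
\begin{equation}\label{eq:total}
Z(q)=\sum_{\alpha\in\supp(q)}\hat w(q,\alpha).
\end{equation}
For items $u,u'$ at $q$, summing over positions and over pairs of positions in $S(q)$ gives
\begin{align}
\Ex_q[w(u)]&=\hat w(u),\label{eq:first}\\
\Ex_q[w(u)w(u')]&=\Big(1-\frac1m\Big)\hat w(u)\hat w(u')+\mathbf 1_{u=u'}\,\frac{Z(q)\hat w(u)}{m}.\label{eq:second}
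\end{align}
The \emph{collision cost} of an item $u$ at $q$ is the expectation of the extra term,
\[
c(u)=\frac{\Ex[Z(q)\hat w(u)]}{m}.
\]
It is a non-negative constant, not a random variable. For a set $D$ of items, let
\[
\Phi(D)=\sum_{\substack{A\subseteq D\\ A\text{ separated}}}\ \prod_{u\in A}c(u).
\]
The empty set contributes $1$ to this sum, and $\Phi$ is monotone in $D$. The two observations of the overview correspond to the following lemmas. The first bounds second moments by collision costs, and the second uses it to bound the collision costs themselves.

\begin{lemma}\label{lem:pair}
For all separated sets $F$ and $H$, we have $\Ex[w(F)]=1$ and
\[
\Ex[w(F)w(H)]\le\Phi\big(\tree(F)\cap\tree(H)\big).
\]
\end{lemma}

\begin{lemma}\label{lem:collision}
If $m\ge4|\calP|$, then every item $u=(q,\alpha)$ satisfies
\[
\Ex[Z(q)\hat w(u)]\le\Big(1+\frac{4|\calP|}{m}\Big)N(q).
\]
In particular, $c(u)\le2N(u)/m$.
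\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Premises are separated, so Lemma~\ref{lem:pair} gives $\Ex[\hat w(u)]=1$ for every item $u$. Then $\Ex[Z(o)]=N(o)$ by~\eqref{eq:total}. By~\eqref{eq:total} and Lemma~\ref{lem:collision},
\[
\Ex[Z(o)^2]=\sum_{\alpha\in\supp(o)}\Ex[Z(o)\hat w(o,\alpha)]\le\Big(1+\frac{4|\calP|}{m}\Big)N(o)^2.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pair}: Only Collisions Matter.}

If $F=H=\emptyset$, all the quantities equal $1$. Otherwise we use induction on the last node $q$ at which $F\cup H$ has an item. Obtain $F'$ from $F$ by replacing its item at $q$, if it has one, by the premises of that item. Obtain $H'$ from $H$ in the same way. The sets $F'$ and $H'$ are again separated, and all their items are at nodes before $q$. By~\eqref{eq:first} we have $\Ex_q[w(F)]=w(F')$, so $\Ex[w(F)]=1$ by induction.

For the second claim, let $D=\tree(F)\cap\tree(H)$ and $D'=\tree(F')\cap\tree(H')$. Note that $D'\subseteq D$.

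\medskip\noindent\textbf{Case 1: $F$ and $H$ have no common item at $q$.}
Then $\Ex_q[w(F)w(H)]\le w(F')w(H')$. This follows from~\eqref{eq:first} if only one of the sets has an item at $q$, and from~\eqref{eq:second} if they have different items at $q$. By induction, $\Ex[w(F)w(H)]\le\Phi(D')\le\Phi(D)$.

\medskip\noindent\textbf{Case 2: $F$ and $H$ have a common item $u$ at $q$.}
Let $F_0=F\setminus\{u\}$, $H_0=H\setminus\{u\}$ and $D_0=\tree(F_0)\cap\tree(H_0)$. By~\eqref{eq:second},
\[
\Ex_q[w(F)w(H)]\le w(F')w(H')+\frac{Z(q)\hat w(u)}{m}\cdot w(F_0)w(H_0).
\]
Give each node its own independent source of randomness. The factor $Z(q)\hat w(u)$ depends only on the sources of nodes whose variables all lie in $\var(q)$. Every item of $F_0\cup H_0$ is separated from $u$, so $w(F_0)w(H_0)$ depends only on the sources of nodes with no variable in $\var(q)$. No node is of both kinds, and hence the two factors are independent. Taking expectations and applying the induction hypothesis to $(F',H')$ and to $(F_0,H_0)$, we get
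\[
\Ex[w(F)w(H)]\le\Phi(D')+c(u)\,\Phi(D_0).
\]
Since $D'\subseteq D\setminus\{u\}$, the first term is at most the contribution to $\Phi(D)$ of the sets that omit $u$. Every item of $D_0$ is separated from $u$. So $A\mapsto A\cup\{u\}$ maps the separated subsets of $D_0$ injectively to separated subsets of $D$, and the second term is at most the contribution of the sets that contain $u$. The two terms thus sum to at most $\Phi(D)$.\qed

\subsection{Proof of Lemma~\ref{lem:collision}: Collisions Are Cheap.}

We use induction on $q$. Let $D=\tree(\prem(u))$. Fact~\ref{fact:tree} gives $|D|\le|\calP|$. All items $u'\in D$ are at nodes before $q$, so $c(u')\le2N(u')/m$ by the induction hypothesis. (If $q$ is an input, then $D$ is empty.) Therefore
\begin{align*}
\Ex[Z(q)\hat w(u)]
&=\sum_{\beta\in\supp(q)}\Ex\big[w(\prem(u))\,w(\prem(q,\beta))\big]
&&\text{by \eqref{eq:total}}\\
&\le\sum_{\beta\in\supp(q)}\Phi\big(D\cap\tree(q,\beta)\big)
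&&\text{by Lemma~\ref{lem:pair}}\\
&=\sum_{\substack{A\subseteq D\\A\text{ separated}}}\big|\{\beta\in\supp(q):A\subseteq\tree(q,\beta)\}\big|\prod_{u'\in A}c(u')\\
&\le N(q)\sum_{\substack{A\subseteq D\\A\text{ separated}}}\ \prod_{u'\in A}\frac{c(u')}{N(u')}
&&\text{by Lemma~\ref{lem:exchange}}\\
&\le N(q)\sum_{A\subseteq D}\Big(\frac2m\Big)^{|A|}
\;\le\;N(q)\Big(1+\frac2m\Big)^{|\calP|}.
\end{align*}
Since $e^t\le1+2t$ for $0\le t\le1$, and $m\ge4|\calP|$, we have $(1+2/m)^{|\calP|}\le1+4|\calP|/m\le2$. This completes the induction, and with it the proof of Theorem~\ref{thm:main}.\qed

\appendix
\section{Appendix}\label{app:reductions}

\subsection{Proof of Lemma~\ref{lem:reductions} for Grammars.}

We use two textbook facts~\cite[Chapter~7]{HMU06}. Whether a context-free grammar generates the empty word can be decided in polynomial time, which settles the case $n=0$. Also, the grammar can be converted in polynomial time to Chomsky normal form, with all rules of the form $U\to VW$ or $U\to a$, without changing the set of nonempty words that it generates.

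Assume this form, and let $n\ge1$. Introduce a variable $x_{i,a}$ for each position $1\le i\le n$ and each letter $a$. For each nonterminal $U$ and all $1\le i\le j\le n$, in order of increasing $j-i$, build the nodes
\[
p_{U,i,i}=\sum_{U\to a}x_{i,a},
\qquad
p_{U,i,j}=\sum_{U\to VW}\ \sum_{i\le k<j}p_{V,i,k}\times p_{W,k+1,j}\quad(i<j).
\]
Omit every sum that has no term and every product that has an omitted factor, and regard an omitted node as having empty support. The program has polynomial size. It is multilinear because the two factors of a product use disjoint sets of positions.

By induction on $j-i$, the monomials of $p_{U,i,j}$ are exactly the products $x_{i,a_i}\cdots x_{j,a_j}$ such that $U$ derives $a_i\cdots a_j$. Let $U_0$ be the start symbol. If $p_{U_0,1,n}$ is omitted, the answer is $0$. Otherwise keep this node and its descendants, and take it as the output. Its monomials are in bijection with $L_n(G)$.\qed

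\subsection{Proof of Lemma~\ref{lem:reductions} for DNNF Circuits.}

A DNNF circuit has literals or constants as inputs and has $\wedge$ and $\vee$ gates. Writing $X_g$ for the set of Boolean variables at or below $g$, the children $h$ of each $\wedge$ gate have pairwise disjoint sets $X_h$. First propagate the constants. If the circuit becomes constant, the answer is $0$ or $2^{|X|}$. Otherwise no constant remains, and we rewrite the $\wedge$ gates so that each has two children.

Introduce a program variable $x_\ell$ for each literal $\ell$, and encode an assignment to $Y\subseteq X$ by the product of the $x_\ell$ over the literals that it makes true. The product $\pad(Y)=\prod_{y\in Y}(x_y+x_{\neg y})$ encodes all assignments to $Y$. We drop this factor when $Y$ is empty. Translate the circuit by
\[
p_\ell=x_\ell,\qquad
p_{g\wedge h}=p_g\times p_h,\qquad
p_g=\sum_{h\text{ child of }g}p_h\times\pad(X_g\setminus X_h)\quad\text{for a $\vee$ gate $g$}.
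\]
The factors of each product concern disjoint sets of Boolean variables, so the program is multilinear, and it has polynomial size. By induction, $\supp(p_g)$ encodes exactly the assignments to $X_g$ that satisfy $g$. If $g$ is the output gate of $\varphi$, then $p_g\times\pad(X\setminus X_g)$ has exactly $\#\varphi$ monomials, and we take it as the output.\qed

\end{document}
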